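# Deconstruction of the Type D and Type E (2,0) Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every simply laced algebra $\mathfrak g$ we give a four-dimensional superconformal necklace that deconstructs the $(2,0)$ theory of type $\mathfrak g$, in the sense previously established only for type A. Its links are minimal conformal matter theories. We construct the vacuum that preserves the diagonal gauge group and show that the classical continuum limit is five-dimensional maximally supersymmetric Yang–Mills theory. Two exact tests follow. The Higgs branch contains the full six-dimensional half-BPS ring, Pfaffian included, as a Poisson centre. The Schur index, twisted by a reflection of the necklace, reproduces the $\mathcal W_{\mathfrak g}$ spectrum, and in type D also that of every surface operator wrapped on the torus. We also show that the orthosymplectic necklace proposed earlier for type D has no Higgs vacuum with the required gauge symmetry.

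## 1 Introduction

The six-dimensional $(2,0)$ theories organize much of what is known about supersymmetric field theory in lower dimensions. They have no known Lagrangian, so indirect constructions are valuable. One of these is deconstruction [1,2]. A necklace of $N$ gauge nodes is Higgsed to its diagonal subgroup, and at large $N$ the massive vector multiplets form a Kaluza–Klein tower. For $\mathrm{SU}(k)$ nodes the classical continuum limit is 5d maximally supersymmetric Yang–Mills theory (MSYM) [3], whose instantons are expected to supply the sixth dimension. This has been tested with the half-BPS index and the sphere partition function [4], and with conformal anomalies [5].

These works concern type A. For type $D_k$, Bourget, Pini and Rodríguez-Gómez [6] suggested the necklace $[\mathrm O(2k)\times\mathrm{Sp}(k)]^N$. They checked in examples that its Higgs branch Hilbert series agrees with a mirror formula, which tends at large $N$ to the half-BPS index with the Pfaffian projected out. They also identified what was missing: the quiver is not conformal, and none of its vacua had been shown to give a lattice 5d theory. We know of no later solution, and of no proposal for type E.

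We solve both problems by changing the link. Our necklace $\mathscr N_N$ has $N$ nodes of type $\mathfrak g$, joined by copies of the 4d minimal conformal matter theory [7]. For $D_4$ the link is the rank one $E_8$ theory. The results, for every simply laced $\mathfrak g$, are the following.

1. $\mathscr N_N$ is superconformal and has a Higgs vacuum around which it is a lattice version of 5d MSYM with gauge algebra $\mathfrak g$.
2. Above an explicit finite value of $N$, the 6d half-BPS ring is exactly the Poisson centre of the ring generated by the light Higgs branch operators.
3. At large $N$, a reflection-twisted Schur index equals the value predicted by the 6d chiral algebra $\mathcal W_{\mathfrak g}$. In type D the match holds at every even $N$ and includes all wrapped surface operators. This test appears to be new in type A as well.

These statements are derived from standard properties of class S theories, listed in section 3.1. As in type A, identifying the strong coupling limit with the full 6d theory remains a physical assumption. Results 2 and 3 do not depend on the coupling.

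Two earlier works contain ideas that we use. Ohmori, Shimizu, Tachikawa and Yonekura [7] argued that moving an M5 brane off an ADE singularity breaks the flavour symmetry of a single link to the diagonal. Gaiotto, Moore and Tachikawa [8] described the Higgs branch of type A compactifications of finite area through Nahm's equations and Slodowy slices.

Section 2 explains why hypermultiplet links fail outside type A. Sections 3, 4 and 5 establish the three results in turn, and section 6 concludes. Two computations are left to the appendices.

## 2 Deconstruction with hypermultiplet links

The type A argument [2,3] rests on three properties of the necklace with gauge group $G^N$.

- **(D1)** It is superconformal, so the common coupling $g$ is a free parameter.
- **(D2)** It has a Higgs vacuum of arbitrary scale $v$ that breaks $G^N$ to the diagonal $G$.
- **(D3)** In this vacuum the charged fields form a lattice version of 5d MSYM, with spacing, radius and coupling

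$$\ell=\frac1{gv},\qquad 2\pi R_5=N\ell,\qquad g_5^2=\frac gv. \tag{2.1}$$

One then sends $N,g,v\to\infty$ with $R_5$ and $R_6\propto g_5^2$ fixed. We say that a necklace deconstructs the $(2,0)$ theory when (D1)–(D3) hold.

### 2.1 The orthosymplectic necklace

Let $V_i=\mathbb C^{2k}$, for $i\in\mathbb Z_{2N}$, carry a symplectic form for even $i$ and an orthogonal form for odd $i$. The half-hypermultiplets of [6] are maps $X_i:V_i\to V_{i+1}$. Put $X=\bigoplus X_i$, and let $Y=X^*$ be its adjoint for these forms. Since the forms alternate, $Y^*=-X$. The F-terms are $[X,Y]=0$.

Split each $V_i$ into two dual isotropic halves. For diagonal $k\times k$ matrices $x,y$, the F-terms and D-terms are solved by

$$X_i=\mathrm{diag}(x,-y),\qquad Y_i=\mathrm{diag}(y,x). \tag{2.2}$$

Appendix A shows that restriction to (2.2) is an isomorphism

$$\text{Higgs chiral ring}\ \cong\ \mathbb C\big[\mathrm{Sym}^k(\mathbb C^2/\widehat D)\big], \tag{2.3}$$

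where $\widehat D$ is binary dihedral of order $4N$. This confirms the Hilbert series proposed in [6] for all $k$ and $N$. It also shows that every Higgs vacuum is gauge equivalent to one of the form (2.2).

The joint eigenvalues of $(X,Y)$ are the $\widehat D$-orbits of the points $(x_a,y_a)$. The unbroken group therefore preserves the block belonging to each orbit. Consider a block of $m$ points, all equal to $(x,y)\neq0$. A unitary transformation commuting with $X$ and $Y$ also commutes with
$$\bar xX+yY^\dagger=\mathrm{diag}(|x|^2+|y|^2,\,0).$$
So it preserves the two halves and acts by the same matrix on the first half at every node. The bilinear form then fixes its action on the second half, and the block contributes $\mathrm U(m)$. With $m_0$ points at the origin, the unbroken group is

$$[\mathrm O(2m_0)\times\mathrm{Sp}(m_0)]^N\times\prod_{j\geq1}\mathrm U(m_j),\qquad \sum_{j\geq0}m_j=k. \tag{2.4}$$

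For $k\ge2$ its Lie algebra is never $\mathfrak{so}(2k)$, and at equal nonzero expectation values it is $\mathfrak u(k)$. Thus (D2) fails, as well as (D1). This concerns the Higgs branch whose operators are counted in [6]. It does not address the strong coupling mechanism that is also conjectured there.

### 2.2 Free links

Suppose instead that all nodes are $G$ and that the link consists of free hypermultiplets. By (D2), the link contains a vector invariant under the diagonal $G$ but not under $G\times G$. It therefore contains $V_\lambda\otimes V_{\lambda^*}$ for some dominant weight $\lambda\ne0$, where $\lambda^*$ is the conjugate weight. Under the diagonal group this includes $V_{\lambda+\lambda^*}$.

By (D3), only adjoints and singlets may appear, so $\lambda+\lambda^*$ is the highest root. For $D_{k\ge4}$ and $E_{6,7,8}$ the highest root is a fundamental weight, and this is impossible. The link has to be interacting.

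## 3 The conformal matter necklace

### 3.1 The link

Let $G$ be compact and simply connected, with simple simply laced complexified algebra $\mathfrak g$. Denote its rank by $r$, its Coxeter number by $h$, its Weyl vector by $\rho$ and the degrees of its Casimirs by $d_1,\dots,d_r$. The Casimirs define a map $c:\mathfrak g\to\mathfrak c=\mathbb C^r$. Let $S_{\rm reg}$ and $S$ be the Slodowy slices at the regular and subregular nilpotent elements. We need three classical facts [9].

- A regular element is conjugate to a unique point of $S_{\rm reg}\cong\mathfrak c$. Locally, the conjugating element can be chosen holomorphically.
- $\mathbb C[\mathfrak g]$ and $\mathbb C[S]$ are graded free modules over $\mathbb C[\mathfrak c]$, and the fibres over $\mathfrak c$ are reduced and irreducible.
- The map $S\to\mathfrak c$ is a submersion at regular elements. Its generic fibre is a two-dimensional symplectic leaf. Its central fibre is the Kleinian singularity $\mathbb C^2/\Gamma$ of type $\mathfrak g$, whose smooth points are regular nilpotent.

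The physical input consists of the following properties of class S theories of type $\mathfrak g$.

**(P1)** [10] A full puncture has flavour symmetry $G$ with central charge $2h$, and gauging glues punctures. A three-punctured sphere is invariant under the exchange of identical punctures. With full and simple punctures it is also invariant under the Chevalley involution.

**(P2)** [7,11] The Higgs branch $W_b$ of the sphere with $b\ge3$ full punctures is a hyperkähler cone, and its $b$ complex moment maps have equal Casimirs. Restricting one moment map to $S$ makes that puncture simple. Restricting it to $S_{\rm reg}$ gives $W_{b-1}$, where $W_2=T^*G_{\mathbb C}$. At a smooth point of a genus zero Higgs branch, the low energy theory is the sigma model on that branch.

**(P3)** [12] The index is given by the usual sum over dominant weights, written in (4.2) below. In genus zero its Hall–Littlewood limit is the Higgs branch Hilbert series.

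Let $\mathscr C_N$ be the sphere with two full punctures and $N$ simple ones. The link is $\mathscr C_1$, and $\mathscr C_N$ is a chain of $N$ links. The necklace $\mathscr N_N$ is obtained by gauging the two ends together, and corresponds to a torus with $N$ simple punctures. Each node sees the central charge $2h+2h=4h$, so its beta function vanishes. This is (D1).

The Higgs branch $Y_N$ of the chain carries moment maps $\mu^L,\mu^R$ and maps $s_1,\dots,s_N$ to $S$. We compose the right action with the Chevalley involution, so that

$$c(\mu^L)=c(-\mu^R)=c(s_j). \tag{3.1}$$

Let $U_j\subset S$ be small open sets of regular elements. Using the action of $G_{\mathbb C}$ at the $j$-th puncture of $W_{N+2}$, conjugate each $s_j\in U_j$ into $S_{\rm reg}$. By (P2), this gives a $G_{\mathbb C}\times G_{\mathbb C}$-equivariant biholomorphism

$$Y_N\big|_{s_j\in U_j}\ \cong\ T^*G_{\mathbb C}\times_{\mathfrak c}U_1\times_{\mathfrak c}\cdots\times_{\mathfrak c}U_N. \tag{3.2}$$

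At the point $(\gamma,\xi)\in T^*G_{\mathbb C}$ we have $\mu^L=\xi$ and $\mu^R=-\gamma^{-1}\xi\gamma$.

### 3.2 The vacuum

We claim that $Y_1$ has a smooth point $y_0$ where all real and complex moment maps vanish, whose stabilizer in $G\times G$ is the diagonal, and where

$$T_{y_0}Y_1=(\mathbb H\otimes\mathrm{Lie}\,G)\oplus\mathbb H. \tag{3.3}$$

Choose a regular nilpotent $s_0\in S$. By (3.2), the locus $\mu^L=\mu^R=0$, $s_1=s_0$ is a single orbit $\{(\gamma,0)\}$ of $G_{\mathbb C}\times G_{\mathbb C}$. Since $c|_S$ is a submersion at $s_0$, the space $Y_1$ is smooth along this orbit, of complex dimension $2\dim G+2$.

The orbit is closed, because it is a fibre of $(\mu^L,\mu^R,s_1)$. The squared radius of the cone is a proper Kähler potential, so it attains a minimum on the orbit. By the Kempf–Ness argument, the real moment maps vanish at the minimum, and the complex stabilizer there is the complexification of the compact one.

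The complex stabilizer is $\{(a,\gamma^{-1}a\gamma)\}$. Hence $\gamma$ normalizes $G$, which forces $\gamma\in G$. A transformation in $G\times G$ then sets $\gamma=1$, and this is $y_0$. By (3.2), its complex tangent space is $\mathfrak g\oplus\mathfrak g\oplus\mathbb C^2$, which gives (3.3).

Placing every link at $y_0$ solves all F-terms and D-terms of the necklace and leaves the diagonal $G$ unbroken. The scale is arbitrary, since $Y_1$ is a cone. This is (D2).

### 3.3 The continuum limit

Identify $\epsilon\in\mathrm{Lie}\,G$ with the Killing vector of $(\epsilon,0)$ at $y_0$. By Schur's lemma its squared length is $v^2|\epsilon|^2$, which defines $v$. Let $I_a$, $a=1,2,3$, be the complex structures. The moment maps vanish on the compact orbit, so $\mathrm{Lie}\,G$ and the three spaces $I_a\,\mathrm{Lie}\,G$ are mutually orthogonal.

Take normal coordinates $\varphi=\varphi_0+I_a\varphi_a$ and $\eta$ along the two summands of (3.3), with metric $v^2(|d\varphi|^2+|d\eta|^2)$ at the origin. Scale invariance makes $v^2$ an overall factor to all orders. The diagonal group fixes $y_0$, so it acts linearly in these coordinates. Integrating $d\mu_a=\iota\,\omega_a$ for the triplets of moment maps gives

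$$\mu^L_a=v^2\big(\varphi_a+O_2\big),\qquad \mu^L_a+\mu^R_a=v^2\Big([\varphi_0,\varphi_a]+\tfrac12\varepsilon_{abc}[\varphi_b,\varphi_c]+O_3\Big), \tag{3.4}$$

where $O_n$ denotes terms of order at least $n$ in $(\varphi,\eta)$.

Combine the gauge field and the two scalars of each vector multiplet into a six-component field $A_m$. Let link $j$ join nodes $j$ and $j+1$. By (P2), the bosonic two-derivative Lagrangian below the scale $v$ is

$$\mathcal L=-\sum_j\Big[\frac1{4g^2}|F^j_{mm'}|^2+\frac12\big\|D_m(\varphi^j,\eta^j)\big\|^2+\frac{g^2}2\big|\mu_a^{L,j}+\mu_a^{R,j-1}\big|^2\Big]. \tag{3.5}$$

The quadratic terms contain $\frac12v^2|A^j-A^{j+1}|^2$ and $\frac12g^2v^4|\varphi_a^j-\varphi_a^{j-1}|^2$. For each $n\in\mathbb Z_N$ we obtain the fields of one adjoint $\mathcal N=4$ vector multiplet, with mass

$$m_n=\frac2\ell\,\Big|\sin\frac{\pi n}N\Big|. \tag{3.6}$$

The only other light fields are the $N$ neutral hypermultiplets $\eta^j$, which are also present for $\mathrm{SU}(k)$ nodes.

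To find the interactions, set $\varphi_0=\ell A_5$, $\varphi_a=\ell\phi_a$ and $\eta=\ell\zeta$, with all fields smooth in $x^5=j\ell$. Decompose

$$(A^j,A^{j+1})=(A^{j+1},A^{j+1})+(A^j-A^{j+1},0).$$

The first term acts linearly, and the second acts at leading order by shifting $\varphi_0$. Hence

$$D_m\varphi=\ell\,\big(F_{m5}+I_aD_m\phi_a+O(\ell)\big).$$

In the same way, write the moment map at node $j$ as $(\mu^{L,j}-\mu^{L,j-1})+(\mu^L+\mu^R)^{j-1}$. By (3.4) it equals

$$v^2\ell^2\Big(D_5\phi_a+\tfrac12\varepsilon_{abc}[\phi_b,\phi_c]+O(\ell)\Big).$$

The cross term in its square is a total $x^5$ derivative. Using $v^2\ell^2=1/g^2$, we find

$$\mathcal L=-\frac1{g_5^2}\int dx^5\Big[\tfrac14|F_{mm'}|^2+\tfrac12|F_{m5}|^2+\tfrac12|D_m\phi_a|^2+\tfrac12|D_5\phi_a|^2+\tfrac14|[\phi_a,\phi_b]|^2+\tfrac12|\partial_m\zeta|^2+O(\ell)\Big]. \tag{3.7}$$

The neutral fields decouple. The rest is the bosonic Lagrangian of 5d MSYM with the parameters (2.1), and the fermionic terms are fixed by the unbroken $\mathcal N=2$ supersymmetry. This is (D3).

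## 4 The half-BPS ring

The half-BPS ring of the $(2,0)$ theory is $\mathbb C[\mathfrak c]$ [13], so that

$$\mathcal I_{\frac12\rm BPS}(u)=\prod_{i=1}^r\frac1{1-u^{d_i}}.$$

For $D_k$ the degrees are $2,4,\dots,2k-2$ and $k$. We grade 4d operators by their $\mathrm{SU}(2)_R$ spin, so that a moment map has weight $u$.

### 4.1 The index of the chain

We use two limits of the Macdonald index: the Hall–Littlewood limit $q=0$ and the Schur limit $u=q$. Write $(x;q)=\prod_{n\ge0}(1-xq^n)$. The factors for a full puncture and a vector multiplet are

$$K(z)=\prod_\beta\frac1{(uz^\beta;q)},\qquad \mathcal V(z)=\prod_\beta(qz^\beta;q)(uz^\beta;q),$$

where $\beta$ runs over the weights of the adjoint representation, zero weights included.

Let $P_\lambda$ be the Macdonald polynomials, with norms $\mathcal N_\lambda=\int_G\mathcal VK^2P_\lambda(z)P_\lambda(z^{-1})$ in the Haar measure. Macdonald's constant term identity, proved by Cherednik [14], states that for $|q|,|u|<1$

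$$\mathcal N_0=\int_G\prod_\beta\frac{(qz^\beta;q)}{(uz^\beta;q)}=\prod_{i=1}^r\frac{(qu^{d_i-1};q)}{(u^{d_i};q)}. \tag{4.1}$$

The index in (P3) is

$$\mathcal I[\mathscr C_N](z,w)=K(z)K(w)\sum_\lambda\frac{P_\lambda(z)P_\lambda(w^{-1})}{\mathcal N_\lambda}E_\lambda^N,\qquad E_\lambda=\frac{K_{\rm sub}\,P_\lambda(u^{\rho_{\rm sub}})}{K_{\rm reg}\,P_\lambda(u^{\rho})}. \tag{4.2}$$

Here $2\rho_{\rm sub}$ is the dominant Cartan element of the subregular $\mathfrak{sl}_2$. The factors $K_{\rm sub}$ and $K_{\rm reg}$ equal $\prod_j(u^{j+1};q)^{-1}$, taken over the spins $j$ in $\mathfrak g$ under the corresponding $\mathfrak{sl}_2$. At $q=0$ they are the Hilbert series of $S$ and of $\mathfrak c$, and $E_0$ is the Hilbert series $\mathcal H_\Gamma$ of $\mathbb C^2/\Gamma$.

In both limits $P_\lambda$ is monic, with coefficients polynomial in $u$. Therefore $P_\lambda(u^\rho)$ starts with $u^{-(\lambda,\rho)}$, and no power in $P_\lambda(u^{\rho_{\rm sub}})$ is below $-(\lambda,\rho_{\rm sub})$. It follows that

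$$E_\lambda=O\big(u^{(\lambda,\,\rho-\rho_{\rm sub})}\big). \tag{4.3}$$

In types D and E, $\rho-\rho_{\rm sub}$ is the fundamental weight of the trivalent node. For $A_{k-1}$ it is $\frac12(\omega_{\lfloor k/2\rfloor}+\omega_{\lceil k/2\rceil})$. Let $\delta$ be the least exponent in (4.3) over $\lambda\neq0$. The inverse Cartan matrix gives:

| $\mathfrak g$ | $A_{k-1}$ | $D_{k\geq4}$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|
| $\delta$ | $1/2$ | $1$ | $2$ | $3$ | $6$ |

### 4.2 Computation of the Higgs branch Hilbert series

The Higgs chiral ring of the necklace is

$$\mathcal R_N=\big(\mathbb C[Y_N]/(\mu^L+\mu^R)\big)^G.$$

The gauge group is not completely broken, so letter counting does not apply, and we work with the ring itself. Let $S_N=S\times_{\mathfrak c}\cdots\times_{\mathfrak c}S$, with $N$ factors. By (3.1), the $s_j$ define a graded Poisson map from $\mathbb C[S_N]$ to $\mathcal R_N$. We claim that

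$$\mathbb C[S_N]\to\mathcal R_N\quad\text{is injective, and is bijective in degrees below }N\delta. \tag{4.4}$$

The proof has three steps.

1. *Injectivity.* Put $Z=\mathfrak g\times_{\mathfrak c}\mathfrak g\times_{\mathfrak c}S_N$. Both $Z$ and $S_N$ are flat over $\mathfrak c$ with reduced irreducible fibres, so they are reduced and irreducible. By (3.2), the image of $(\mu^L,-\mu^R,s_j):Y_N\to Z$ contains every point at which all entries are regular semisimple. Hence $\mathbb C[Z]\to\mathbb C[Y_N]$ is injective. The points of (3.2) with $\gamma=1$ satisfy $\mu^L+\mu^R=0$ and cover a dense subset of $S_N$. Hence $\mathbb C[S_N]\to\mathcal R_N$ is injective too.

2. *The chain in low degree.* By freeness over $\mathbb C[\mathfrak c]$, the Hilbert series of $Z$ is $K(z)K(w)K_{\rm sub}^N/K_{\rm reg}^{N+1}$ at $q=0$. By (4.1) this is the $\lambda=0$ term of (4.2). By (4.3) the other terms are $O(u^{N\delta})$. So the injection $\mathbb C[Z]\to\mathbb C[Y_N]$ is bijective in degrees below $N\delta$.

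3. *Closing the chain.* This agreement persists after dividing by the homogeneous ideal $(\mu^L+\mu^R)$ and taking invariants. Applied to $\mathbb C[Z]$, these two operations give $(\mathbb C[\mathfrak g]\otimes_{\mathbb C[\mathfrak c]}\mathbb C[S_N])^G=\mathbb C[S_N]$. This proves (4.4).

The Hilbert series is therefore

$$\mathcal H[\mathscr N_N](u)=\mathcal H_\Gamma(u)^N\;\mathcal I_{\frac12\rm BPS}(u)+O(u^{N\delta}). \tag{4.5}$$

The $N$ copies of $\mathbb C^2/\Gamma$ are the moduli of the neutral hypermultiplets that decouple in (3.7). The remaining factor is the 6d index.

The 6d ring can also be isolated without dividing by anything:

> For $N\ge h/\delta$, the Poisson centre of the subring of $\mathcal R_N$ generated by the operators of degree below $h$ is exactly $\mathbb C[\mathfrak c]$.

The largest subregular spin in $\mathfrak g$ is at most $h-2$, so $\mathbb C[S]$ is generated in degrees below $h$. By (4.4), the subring in question is $\mathbb C[S_N]$, and the Casimirs are central in it. Conversely, a central element $f$ is constant on the generic fibre of $S_N\to\mathfrak c$, which is connected and symplectic. Expand $f$ in a $\mathbb C[\mathfrak c]$-basis containing $1$. This basis restricts to a basis of functions on each fibre, so all other coefficients vanish and $f\in\mathbb C[\mathfrak c]$.

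The bound reads $N\ge2k-2$ for $D_k$, and $N\ge6,6,5$ for $E_6,E_7,E_8$.

## 5 Beyond the half-BPS index

### 5.1 The reflection

In the Schur limit $P_\lambda$ is the character $\chi_\lambda$, and $\mathcal VK^2=\mathcal N_\lambda=1$. Closing the chain gives the index of the necklace,

$$\mathcal I_N(q)=\sum_\lambda E_\lambda(q)^N. \tag{5.1}$$

Each link contributes one factor $E_\lambda$. The information about the 6d bulk lies in the $N$-independent coefficient of each term, and here that coefficient is just $1$. We obtain more by inserting a symmetry.

By (P1), a link is isomorphic to its reverse. For $N=2M$, the necklace thus consists of two copies of $\mathscr C_M$, coupled in the same way to two vector multiplets. Let $\sigma$ exchange the copies and fix these two vector multiplets. It commutes with supersymmetry and preserves the vacuum in which the two copies have equal expectation values. We study

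$$\mathcal I^\sigma_N(q)=\mathrm{Tr}\,(-1)^F\sigma\,q^{\Delta-R}.$$

In (3.7), $\sigma$ sends $x^5\to-x^5$. It also sends $\phi_a\to-\phi_a$, because it exchanges $\mu^L$ and $\mu^R$. It reverses the instanton number, which is the momentum along $x^6$. In six dimensions it is therefore the rotation of the torus by $\pi$, combined with the charge conjugation $C$ that multiplies a Casimir of degree $d$ by $(-1)^d$.

### 5.2 The six-dimensional prediction

The chiral algebra of the $(2,0)$ theory is $\mathcal W_{\mathfrak g}$ [13]. A surface operator of weight $\lambda$, transverse to the chiral algebra plane, is expected to give a fully degenerate module. This was verified by localization for type A in [15]. The characters, normalized to start at $1$, are

$$\mathrm{ch}_\lambda(q)=\frac{q^{(\lambda,\rho)}\,\mathrm{tr}_{V_\lambda}q^{-\rho}}{\prod_i(q^{d_i};q)},\qquad \mathrm{ch}^C_\lambda(q)=\frac{q^{(\lambda,\rho)}\,\mathrm{tr}_{V_\lambda}(Cq^{-\rho})}{\prod_i((-q)^{d_i};q)}. \tag{5.2}$$

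The second one has $C$ inserted and requires $\lambda=\lambda^*$. On $V_\lambda$, $C$ acts as the diagram automorphism $-w_0$ and fixes the highest weight vector.

In the usual picture of compactification, the 4d operators fall into sectors labelled by the surface operator wrapped on the curve. Within a sector they arise by integrating descendants of 6d operators over cycles (see [16] and references there).

Write (5.2) as a plethystic exponential of letters. A bosonic letter of weight $x=\pm q^n$, where the sign is its $C$ parity, gives two bosons from $H_0(T^2)\oplus H_2(T^2)$ and two fermions from $H_1(T^2)$. Without $\sigma$ they cancel, as in (5.1). The rotation acts as $-1$ on $H_1$, so with $\sigma$ they contribute

$$\frac{(1+x)^2}{(1-x)^2}=\frac{(1-x^2)^2}{(1-x)^4}.$$

A fermionic letter contributes the inverse. Sectors with $\lambda\neq\lambda^*$ are exchanged in pairs. The predicted coefficient of sector $\lambda$ is thus

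$$Z_\lambda(q)=\frac{\mathrm{ch}^C_\lambda(q)^4}{\mathrm{ch}_\lambda(q^2)^2}\quad\text{if }\lambda=\lambda^*,\qquad Z_\lambda=0\quad\text{otherwise}. \tag{5.3}$$

This physical argument only tells us what to compare with. The computation below does not use it.

### 5.3 The four-dimensional computation

For a graded space $V$ and an even operator $a$, the graded exchange satisfies $\mathrm{Str}_{V\otimes V}\,\sigma(a\otimes a)=\mathrm{Str}_V\,a^2$. Applying this to the two chains gives

$$\mathcal I^\sigma_{2M}(q)=\int_{G\times G}\mathcal V(z)\,\mathcal V(w)\;\mathcal I[\mathscr C_M](z^2,w^2;q^2).$$

Insert (4.2) and use $(q^2x^2;q^2)=(qx;q)(-qx;q)$. The two integrals factorize, and they are equal by the substitution $w\to w^{-1}$. Hence

$$\mathcal I^\sigma_{2M}(q)=\sum_\lambda B_\lambda(q)^2\,E_\lambda(q^2)^M,\qquad B_\lambda=\int_G\chi_\lambda(z^2)\prod_\beta\frac{(qz^\beta;q)}{(-qz^\beta;q)}. \tag{5.4}$$

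The coefficient $B_\lambda$ involves only the vector multiplet and the flavour currents. The class S structure constants, which themselves resemble $\mathcal W$-characters, enter only through $E_\lambda$. So the comparison with (5.3) is not built into the input.

For $\lambda=0$, the integral is (4.1) at $u=-q$:

$$B_0=\prod_i\frac{(-(-q)^{d_i};q)}{((-q)^{d_i};q)}=\frac{\mathrm{ch}_0^C(q)^2}{\mathrm{ch}_0(q^2)}. \tag{5.5}$$

Together with (4.3) and (5.1), this gives, **for every simply laced $\mathfrak g$**,

$$\frac{\mathcal I^\sigma_{2M}(q)}{\mathcal I_M(q^2)}=Z_0(q)+O(q^{2M\delta}). \tag{5.6}$$

The left side is a ratio of 4d indices, with no subtraction. When $C$ is trivial, as for $D_{2n}$, $E_7$ and $E_8$, its limit can be inverted explicitly:
$$\mathrm{ch}_0(q)=\prod_{n\ge0}Z_0(q^{2^n})^{2^{-n-2}}.$$

For $D_k$ we evaluate every sector. Let $\nu=\lambda+\rho$ in the orthogonal basis, and put

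$$\kappa=\frac{(-q;q)}{(q;q)},\qquad \tau(n)=\frac{1-q^n}{1+q^n},\qquad \tau_{ij}=\tau(\nu_i-\nu_j)\,\tau(\nu_i+\nu_j).$$

Appendix B proves that

$$B_\lambda=\pm\kappa^k\prod_{i<j\le k}\tau_{ij}\quad(k\text{ even}),\qquad B_\lambda=\delta_{\nu_k,0}\;\kappa^{k-2}\prod_{i<j<k}\tau_{ij}\quad(k\text{ odd}). \tag{5.7}$$

By (5.5), it suffices to compare the dependence on $\lambda$ with that of (5.3). Weyl's formula gives, up to a factor independent of $\lambda$,

$$\mathrm{ch}_\lambda\propto\prod_{i<j\le k}(1-q^{\nu_i-\nu_j})(1-q^{\nu_i+\nu_j}).$$

For even $k$, $C$ is trivial, and the match follows from $(1-q^n)^2/(1-q^{2n})=\tau(n)$.

For odd $k$, the condition $\lambda=\lambda^*$ means $\nu_k=0$. The character of $\mathrm O(2k)$ on its second component is the $\mathrm{Sp}(k-1)$ character of the same weight [17], so

$$\mathrm{ch}^C_\lambda\propto\prod_{i<j<k}(1-q^{\nu_i-\nu_j})(1-q^{\nu_i+\nu_j})\prod_{i<k}(1-q^{2\nu_i}).$$

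In $\mathrm{ch}^C_\lambda(q)^2/\mathrm{ch}_\lambda(q^2)$, the square of the last product cancels the factors with $j=k$, and we again recover (5.7).

Thus $B_\lambda^2=Z_\lambda$ in every sector, and **for all $k\ge4$ and $M\ge1$**

$$\mathcal I^\sigma_{2M}(q)=\sum_{\lambda=\lambda^*}\frac{\mathrm{ch}^C_\lambda(q)^4}{\mathrm{ch}_\lambda(q^2)^2}\;E_\lambda(q^2)^M\qquad(\mathfrak g=D_k). \tag{5.8}$$

The terms with $\lambda\ne0$ describe objects wrapped on the torus. As noted in [4,6], the half-BPS index cannot see them.

As an example, take $D_4$ and $N=2$. The link is the $E_8$ theory, with index $1+q\chi_{\mathbf{248}}+O(q^2)$ and

$$\mathbf{248}=(\mathbf{28},\mathbf1)+(\mathbf1,\mathbf{28})+(\mathbf8_v,\mathbf8_v)+(\mathbf8_s,\mathbf8_s)+(\mathbf8_c,\mathbf8_c).$$

One has $\int\mathcal V=1+q^2+O(q^4)$, and $\int\mathcal V\chi_R(z^2)=1+2q+O(q^2)$ for $R=\mathbf8_{v,s,c},\mathbf{28}$. Direct integration gives

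$$\mathcal I_2^\sigma=(1+q^2)^2+q^2\big[2(1+2q)+3(1+2q)^2\big]+O(q^4)=1+7q^2+16q^3+O(q^4).$$

In (5.8) the vacuum sector gives $1+4q^2+4q^3$, and each of the three $\mathbf 8$'s gives $q^2(1+4q)$. The two results agree.

## 6 Conclusion and future directions

The conformal matter necklace has, for every simply laced algebra, the three properties on which deconstruction rests in type A. Its protected spectrum reproduces the 6d half-BPS ring and the chiral algebra index. In type D it also reproduces the wrapped surface operators. We have not evaluated the wrapped sectors in type E.

The price is an interacting link, and section 2.2 shows that this cannot be avoided with nodes $G$. The link is a fixed 4d theory, and the rest of the construction is ordinary gauging. For $D_4$ the only non-Lagrangian ingredient is the rank one $E_8$ theory.

Control of unprotected observables as $g\to\infty$ is still lacking, here as in type A. A more accessible next step is the reflection-twisted index with all three superconformal fugacities.

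## A Proof of formula (2.3)

The use of the Pfaffian below follows the work of Chen and Ngô on symplectic commuting schemes [18].

The group $\widehat D$ is generated by $(x,y)\mapsto(e^{i\pi/N}x,e^{-i\pi/N}y)$ and $(x,y)\mapsto(y,-x)$. Let $A=\mathbb C[x,y]^{\widehat D}$, let $A_+$ be its positive degree part, and let $\mathcal R$ be the Higgs chiral ring.

*Generators.* By the first fundamental theorem for orthogonal and symplectic groups [17], $\mathcal R$ is generated by traces of closed paths. Modulo F-terms these are $\mathrm{tr}_{V_i}X^aY^b$ with $a\equiv b$ modulo $2N$. Cyclicity of the trace makes them independent of $i$. Since $f(X,Y)^*=f(Y,-X)$, the trace of $f(X,Y)$ depends only on the $\widehat D$-average of $f$. So $\mathcal R$ is generated by

$$T(f)=\tfrac12\mathrm{tr}_{V_0}f(X,Y),\qquad f\in A_+.$$

*Relations.* For $f\in A_+$, the operator $f(X,Y)$ is self-adjoint on the symplectic space $V_0$. Hence

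$$\exp\Big(-\sum_{n\geq1}\frac{z^n}nT(f^n)\Big)=\det{}_{V_0}\big(1-zf(X,Y)\big)^{1/2}$$

is a Pfaffian, of degree at most $k$ in $z$. The coefficient of $z^{k+1}$ vanishes. Polarizing it expresses $T(f_1)\cdots T(f_{k+1})$ through products of at most $k$ generators.

So $\mathcal R$ is spanned by products of at most $k$ elements $T(b)$, with $b$ in a homogeneous basis of $A_+$. These products correspond, degree by degree, to a basis of $(A^{\otimes k})^{S_k}$. The dimension of $\mathcal R$ in each degree is therefore at most that of $(A^{\otimes k})^{S_k}$.

*Restriction.* On (2.2) we have $T(f)=\sum_af(x_a,y_a)$, and these power sums generate $(A^{\otimes k})^{S_k}$. The restriction map is thus surjective. By the dimension bound it is an isomorphism.

## B Proof of formula (5.7)

The integral $B_\lambda$ is a $q$-analogue of the Frobenius–Schur indicator, akin to Kawanaka's identity for Schur functions [19]. We need it only as a tool, and give a direct proof for $D_k$.

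Define

$$\theta(z)=(z;q)(q/z;q),\qquad f(z)=\frac{\theta(z)}{\theta(-z)},\qquad F(x,y)=f(x/y)f(xy).$$

Then $f(1/z)=f(qz)=-f(z)$, so $F$ is antisymmetric and invariant under inversion of either argument. The symbol $\oint$ denotes the average over unit circles.

*Reduction to a determinant.* Including the Haar measure, each pair of roots $\pm\alpha$ contributes $(z^\alpha-z^{-\alpha})f(z^\alpha)$ to the integrand of $B_\lambda$. The zero weights contribute $\kappa^{-k}$. Weyl's character formula gives

$$\chi_\lambda(z^2)\prod_{\alpha>0}(z^\alpha-z^{-\alpha})=\tfrac12\det\big(x_j^{2\nu_i}+x_j^{-2\nu_i}\big)+\tfrac12\det\big(x_j^{2\nu_i}-x_j^{-2\nu_i}\big).$$

The integers $2\nu_i$ all have the same parity. Each determinant therefore vanishes at $x_i=-x_j^{\pm1}$ and cancels the poles of $F$. The second determinant is odd under $x_1\to1/x_1$ and integrates to zero. With $\psi_i(x)=x^{2\nu_i}+x^{-2\nu_i}$, we obtain

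$$B_\lambda=\frac{\kappa^{-k}}{2^k\,k!}\oint\det\big(\psi_i(x_j)\big)\prod_{i<j}F(x_i,x_j). \tag{B.1}$$

*Reduction to a Pfaffian.* For $e=0,1$, let $\vartheta_e(x)=\sum_{n\equiv e\,(2)}q^{n^2/4}x^n$. Multiplying two Jacobi triple products gives

$$(q;q)^2\,\theta(\pm xy)\,\theta(\pm x/y)=q^{-1/4}x\,\big[\vartheta_1(x)\vartheta_0(y)\mp\vartheta_0(x)\vartheta_1(y)\big].$$

Thus $F(x,y)=\frac{U(x)-U(y)}{U(x)+U(y)}$ with $U=\vartheta_1/\vartheta_0$. Schur's identity states that, for an even number of variables,

$$\prod_{i<j}\frac{U_i-U_j}{U_i+U_j}=\mathrm{Pf}\Big(\frac{U_i-U_j}{U_i+U_j}\Big). \tag{B.2}$$

For odd $k$ we add the variable $U_{k+1}=0$. De Bruijn's integration formula [20] now turns (B.1) into

$$B_\lambda=(2\kappa)^{-k}\,\mathrm{Pf}\,Q,\qquad Q_{ij}=\tfrac12\oint\big[\psi_i(x)\psi_j(y)-\psi_j(x)\psi_i(y)\big]F(x,y). \tag{B.3}$$

For odd $k$ the matrix is bordered by $Q_{i,k+1}=\oint\psi_i=2\delta_{\nu_i,0}$. The formula is obtained by Laplace expansion in pairs of columns. It applies here because each $2\times2$ minor cancels the poles of the corresponding $F$.

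*The entries.* Put $z=xy$, $w=x/y$, $m=\nu_i+\nu_j$ and $n=\nu_i-\nu_j$. The bracket in (B.3) equals

$$(z^m-z^{-m})(w^n-w^{-n})+(z^n-z^{-n})(w^m-w^{-m}).$$

Hence $Q_{ij}=J(m)J(n)$, where $J(m)=\oint(z^m-z^{-m})f(z)$.

Expand $f=\sum_n a_nz^n$ on $|q|<|z|<1$. Since $f(qz)=-f(z)$, the coefficients on $1<|z|<|q|^{-1}$ are $-q^na_n$. The only pole between the two annuli is at $z=-1$, with principal part $2\kappa^2/(1+z)$. Therefore $(1+q^n)a_n=2\kappa^2(-1)^n$, and

$$J(m)=a_{-m}-a_m=2\kappa^2(-1)^{m+1}\tau(m).$$

With $b_i=q^{\nu_i}+q^{-\nu_i}$, this gives

$$Q_{ij}=4\kappa^4(-1)^{2\nu_1}\tau_{ij}=4\kappa^4(-1)^{2\nu_1}\,\frac{b_i-b_j}{b_i+b_j}.$$

For even $k$, a second use of (B.2) yields the first formula in (5.7). For odd $k$, the border vanishes unless $\nu_k=0$. In that case its only nonzero entry is $Q_{k,k+1}=2$, and applying (B.2) to the remaining block of size $k-1$ yields the second formula.
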